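\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\irn}{\int_{\rn}}
\newcommand{\vr}{\varrho_\ell}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cJ}{\mathcal{J}_V}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}_V^G}
\newcommand{\sH}{\mathscr{H}^G}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\cinf}{\mathfrak{c}_\infty}
\DeclareMathOperator{\dist}{dist}

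\title{A short existence proof for least energy pinwheel solutions\\ to a nonlinear Schrödinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp, Saldaña, Soares and Vicente-Benítez on the existence of least energy pinwheel solutions to a competitive Schrödinger system. As a test function we use the maximum of truncated ground states centered at the vertices of a regular polygon, instead of their sum. Its energy is computed from a single ground state on a single Voronoi cell, so there are no interaction integrals to estimate. The same computation gives an energy bound that is uniform in the coupling parameter, under a weaker assumption than was previously required.
\end{abstract}

\section{Introduction}

This note is concerned with the system
\begin{equation}\label{eq:system}
-\Delta u_i+V(x)u_i=|u_i|^{2p-2}u_i+\beta\sum_{j\neq i}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in H^1(\rn),\quad i=1,\ldots,\ell,
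\end{equation}
in the competitive range $\beta<0$, with $N\geq4$, $1<p<\frac{N}{N-2}$ and a continuous potential $V$.

For constant $V$, the repulsion between the components prevents the least energy from being attained \cite{lw}. One remedy, which goes back to Wei and Weth \cite{ww}, is to require the components to be rotated copies of each other. Clapp and Pistoia \cite{cp} found least energy solutions of this type when $V$ lies below its limit at infinity by a suitable amount. Clapp, Saldaña, Soares and Vicente-Benítez \cite{cssv} treated potentials that may be constant or lie above their limit. Their hypotheses, for a given integer $m$, are:
\begin{itemize}
\item[$(V_1)$] $V(x)$ depends only on $|x|$;
\item[$(V_2)$] $\inf_{\rn}V>0$, and $V$ has a finite limit $V_\infty$ at infinity;
\item[$(V_3^m)$] $V(x)\leq V_\infty+\overline C\e^{-\kappa\sqrt{V_\infty}|x|}$ on $\rn$, for some $\overline C>0$ and $\kappa\in(2\sin\frac\pi m,2)$.
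\end{itemize}

To describe the symmetries, write the points of $\rn$ as $(z,y)$ with $z=(z_1,z_2)\in\cc^2$ and $y\in\R^{N-4}$. Let $O(N-4)$ act on $y$, and let $\zm$ act through the powers of
$$\vartheta(z_1,z_2,y):=(\e^{2\pi\mathrm i/m}z_1,\e^{-2\pi\mathrm i/m}z_2,y).$$
The group $G$ will be $\zm$ or $\zm\times O(N-4)$. Put
$$\vr(z,y):=\Big(\big(\cos\tfrac\pi\ell\big)z+\big(\sin\tfrac\pi\ell\big)\tau z,\ y\Big),\qquad\tau(z_1,z_2):=(-\overline z_2,\overline z_1).$$
A \emph{$G$-pinwheel solution} is a nonzero solution $\bu=(u_1,\ldots,u_\ell)$ of \eqref{eq:system} such that
\begin{itemize}
\item[$(S_1^G)$] $u_i\circ g=u_i$ for all $i$ and all $g\in G$;
\item[$(S_2)$] $u_{i+1}=u_i\circ\vr$ for all $i$, where $u_{\ell+1}:=u_1$.
\end{itemize}
It has \emph{least energy} if it attains the infimum \eqref{eq:c} below. We denote by $\cinf$ the ground state energy of
\begin{equation}\label{eq:limit}
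-\Delta u+V_\infty u=|u|^{2p-2}u,\qquad u\in H^1(\rn),
\end{equation}
and by $\omega$ a positive radial ground state. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{cssv}}]\label{thm:main}
Let $m>2\ell$ be even, and suppose that one of the following holds:
\begin{itemize}
\item[$(i)$] $G=\zm\times O(N-4)$, $N=4$ or $N\geq6$, and $V$ satisfies $(V_1)$, $(V_2)$, $(V_3^m)$;
\item[$(ii)$] $G=\zm$, $N\geq4$, and $V\equiv V_\infty>0$.
\end{itemize}
Then, for every $\beta<0$, there is a least energy $G$-pinwheel solution $\bu$ of \eqref{eq:system}, and
$$\frac{p-1}{2p}\irn\big(|\nabla u_i|^2+V(x)u_i^2\big)<m\cinf,\qquad i=1,\ldots,\ell.$$
\end{theorem}

The heart of the matter is to find a test function with energy strictly below $\ell m\cinf$, the level at which compactness can fail. In \cite{cssv} each component of the test function is a sum of $m$ translates of $\omega$. The gain in energy comes from their interactions, which are evaluated with the asymptotic lemma of Bahri and Li \cite{bli}. It is then extracted by means of an inequality for powers of sums, an estimate of the coupling terms and an expansion of the Nehari quotient. Interaction estimates play the same role for scalar equations with finite symmetry groups \cite{a,h}.

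We replace the sum by the maximum. In other words, at each point we keep only the translate whose center is nearest. Each translate is thereby restricted to its Voronoi cell and loses part of its tail. The density $|\nabla\omega|^2+V_\infty\omega^2-\omega^{2p}$ has integral zero and is positive in the tail, so its integral over the cell is negative. This deficit absorbs both the potential and the cost of a cut-off that separates the components. We obtain a function $U$ with
$$\irn\big(|\nabla U|^2+VU^2\big)<\irn U^{2p}\leq m\irn\omega^{2p},$$
and the strict energy inequality follows at once. The coupling terms vanish, and of the asymptotics of $\omega$ only the exponential rate is needed.

Since $U$ does not depend on $\beta$, the resulting bound is uniform in $\beta$; see Proposition \ref{prop:test}. Such a bound is the starting point for the optimal partitions in \cite[Theorems 1.4 and 1.5]{cssv}. It is proved in \cite[Lemma 6.1]{cssv} by a second series of interaction estimates, under the condition $2\sin\frac\pi m<\sin\frac\pi{2\ell}$, which forces $m>4\ell$. Here $m>2\ell$ suffices.

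The construction has antecedents in other problems. Maxima of bumps serve as comparison functions in the multibump constructions of Cerami, Passaseo and Solimini \cite{cps}. Discarding part of the tail of a ground state to lower its energy is familiar from Neumann problems in exterior domains; see Esteban \cite{e}. Voronoi cells are used by Teng and Wang \cite{tw} to compute forces between peaks, and segregated test functions for pinwheel solutions appear in \cite{cp,cssv}. Our compactness argument is the standard one based on Lions' lemma, as in \cite{cp,cssv}, with two economies. We start from a mountain pass sequence, so the manifold structure of the Nehari set is not needed. We also count the energy in $m$ disjoint balls, which takes the place of the splitting results \cite[Theorems 3.3 and 3.5]{cssv} and covers $(i)$ and $(ii)$ together.

Section \ref{sec:setting} fixes the notation and states the three classical results that we use. Section \ref{sec:ps} contains the compactness argument. In Section \ref{sec:existence} we construct the test function and prove Theorem \ref{thm:main}.

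\section{The variational setting}\label{sec:setting}

The hypotheses of Theorem \ref{thm:main} are in force from now on. As $m>2$, conditions $(V_1)$, $(V_2)$, $(V_3^m)$ hold in case $(ii)$ as well. We write $\|u\|_V^2:=\irn(|\nabla u|^2+Vu^2)$, and $|u|_{2p}$ for the $L^{2p}$-norm. The space $\mathcal H:=(H^1(\rn))^\ell$ is a Hilbert space with the norm $\|\bu\|_V^2:=\sum_i\|u_i\|_V^2$, and \eqref{eq:system} is the Euler--Lagrange system of the $\mathcal C^1$-functional
$$\cJ(\bu):=\frac12\|\bu\|_V^2-\frac1{2p}\cF(\bu),\qquad\cF(\bu):=\sum_{i}|u_i|_{2p}^{2p}+\beta\sum_{i\neq j}\irn|u_i|^p|u_j|^p.$$
Let $\sH$ be the closed subspace of $\mathcal H$ defined by $(S_1^G)$ and $(S_2)$. As in \cite{cssv}, the least energy level is
\begin{equation}\label{eq:c}
c_V^G:=\inf_{\cN}\cJ,\qquad\text{where}\quad\cN:=\{\bu\in\sH\smallsetminus\{0\}:\|\bu\|_V^2=\cF(\bu)\}.
\end{equation}
The constraint says that $\cJ'(\bu)\bu=0$. For every $\bu\in\sH$ and every $i$,
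\begin{equation}\label{eq:energy}
\cJ(\bu)-\frac1{2p}\cJ'(\bu)\bu=\frac{p-1}{2p}\|\bu\|_V^2=\frac{p-1}{2p}\,\ell\,\|u_i\|_V^2.
\end{equation}

The space $\sH$ is the set of common fixed points of the maps $\bu\mapsto\bu\circ g$, $g\in G$, and $\bu\mapsto(u_\ell,u_1,\ldots,u_{\ell-1})\circ\vr$. Since $V$ is radial, each such map $T$ is an orthogonal transformation of $\mathcal H$ that preserves $\cJ$, whence $\nabla\cJ(T\bu)=T\nabla\cJ(\bu)$. This gives symmetric criticality in the form
\begin{equation}\label{eq:gradient}
\nabla\cJ(\bu)\in\sH\qquad\text{for all }\bu\in\sH.
\end{equation}

We use the following classical results.
\begin{itemize}
\item[(A)] \emph{The ground state} \cite{bl,gnn}, \cite[Chapter 1]{w}. The number $\cinf$ is the minimum of $\frac{p-1}{2p}\|w\|_{V_\infty}^2$ over all $w\neq0$ in $H^1(\rn)$ with $\|w\|_{V_\infty}^2=|w|_{2p}^{2p}$. It is attained at a positive radial solution $\omega\in\mathcal C^2(\rn)$ of \eqref{eq:limit}, and
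\begin{equation}\label{eq:decay}
\omega(x)=\e^{-\mu|x|+o(|x|)}\quad\text{as }|x|\to\infty,\qquad\text{where }\mu:=\sqrt{V_\infty}.
\end{equation}
\item[(B)] \emph{The mountain pass theorem} \cite[Theorems 2.8 and 2.9]{w}. Let $J$ be a $\mathcal C^1$-functional on a Hilbert space, with $J(0)=0$ and $J(u)\geq\frac14\|u\|^2$ near $0$. Suppose that the set $\Gamma$ of paths from $0$ to $\{J<0\}$ is nonempty. Then $c:=\inf_{\gamma\in\Gamma}\max_\gamma J$ is positive, and there is a sequence $(u_k)$ with $J(u_k)\to c$ and $\nabla J(u_k)\to0$.
\item[(C)] \emph{Lions' lemma} \cite[Lemma 1.21]{w}. If $(v_k)$ is bounded in $H^1(\rn)$ and $\sup_{x\in\rn}\int_{B_1(x)}v_k^2\to0$, then $|v_k|_{2p}\to0$.
\end{itemize}

\section{The behavior of mountain pass sequences}\label{sec:ps}

We show that mass cannot escape to infinity below the level $\ell m\cinf$.

\begin{proposition}\label{prop:compact}
If $c_V^G<\ell m\cinf$, then $c_V^G$ is attained at a solution of \eqref{eq:system}.
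\end{proposition}

\begin{proof}
By Sobolev's inequality, $\cF(\bu)\leq C\|\bu\|_V^{2p}$, so $\cJ(\bu)\geq\frac14\|\bu\|_V^2$ near $0$. For $\bu\in\cN$, the function $\cJ(t\bu)=\big(\frac{t^2}2-\frac{t^{2p}}{2p}\big)\|\bu\|_V^2$ of $t\geq0$ is largest at $t=1$ and is eventually negative. Hence (B), applied in $\sH$, and \eqref{eq:gradient} give $\bu_k\in\sH$ with
$$\cJ(\bu_k)\to c\in(0,c_V^G]\qquad\text{and}\qquad\nabla\cJ(\bu_k)\to0\ \text{ in }\mathcal H.$$
By \eqref{eq:energy}, the sequence is bounded and
\begin{equation}\label{eq:level}
\frac{p-1}{2p}\,\ell\,\|u_{k,1}\|_V^2\to c.
\end{equation}
As $\beta<0$, we have $\ell|u_{k,1}|_{2p}^{2p}\geq\cF(\bu_k)=\ell\|u_{k,1}\|_V^2+o(1)$. So (C) provides $\delta>0$ and points $x_k=(z_k,y_k)$ such that, along a subsequence,
\begin{equation}\label{eq:mass}
\int_{B_1(x_k)}u_{k,1}^2\geq\delta.
\end{equation}
In case $(ii)$, translations in $y$ preserve $\sH$ and $\cJ$, so there we may assume that $y_k=0$.

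We claim that $(x_k)$ is bounded. If not, pass to a subsequence such that $|x_k|\to\infty$ and $\bu_k(\,\cdot+x_k)$ converges to some $\bw$, weakly in $\mathcal H$ and strongly in $L^{2p}_{\mathrm{loc}}$. Then $w_1\neq0$ by \eqref{eq:mass}, and $V(\,\cdot+x_k)\to V_\infty$ locally uniformly. Applying $\cJ'(\bu_k)$ to $(\varphi(\,\cdot-x_k),0,\ldots,0)$ with $\varphi\in\mathcal C_c^\infty(\rn)$, we find in the limit that
$$-\Delta w_1+V_\infty w_1=|w_1|^{2p-2}w_1+\beta\sum_{j\neq1}|w_j|^p|w_1|^{p-2}w_1.$$
Testing with $w_1$ gives $\|w_1\|_{V_\infty}^2\leq|w_1|_{2p}^{2p}$. Thus $tw_1$ satisfies the constraint in (A) for some $t\in(0,1]$, and
\begin{equation}\label{eq:bump}
\frac{p-1}{2p}\|w_1\|_{V_\infty}^2\geq\cinf.
\end{equation}

The orbit $Gx_k$ contains $m$ points at mutual distances at least $2|x_k|\sin\frac\pi m$. Indeed, if $y_k=0$, take the points $\vartheta^jx_k$. If $y_k\neq0$, we are in case $(i)$ with $N-4\geq2$, and we take the points $(\vartheta\alpha_k)^jx_k$, where $\alpha_k\in O(N-4)$ rotates a plane containing $y_k$ by the angle $\frac{2\pi}m$. For fixed $r$ and large $k$, the balls of radius $r$ about these points are disjoint. By $G$-invariance and weak lower semicontinuity,
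$$\lim_{k\to\infty}\|u_{k,1}\|_V^2\geq m\liminf_{k\to\infty}\int_{B_r(x_k)}\big(|\nabla u_{k,1}|^2+Vu_{k,1}^2\big)\geq m\int_{B_r(0)}\big(|\nabla w_1|^2+V_\infty w_1^2\big).$$
Letting $r\to\infty$ and using \eqref{eq:level} and \eqref{eq:bump}, we get $c\geq\ell m\cinf>c_V^G$. This contradiction proves the claim.

A subsequence of $(\bu_k)$ converges, weakly in $\mathcal H$ and strongly in $L^{2p}_{\mathrm{loc}}$, to some $\bu\in\sH$, which therefore solves \eqref{eq:system}. The claim and \eqref{eq:mass} show that $\bu\neq0$. Hence $\bu\in\cN$, and \eqref{eq:energy} and \eqref{eq:level} yield
$$c_V^G\leq\cJ(\bu)=\frac{p-1}{2p}\,\ell\,\|u_1\|_V^2\leq c\leq c_V^G.$$
So $\bu$ attains $c_V^G$.
\end{proof}

\section{Existence of a pinwheel solution}\label{sec:existence}

Let $P$ be the set of vertices $\xi_j:=(\e^{2\pi\mathrm ij/m},0,0)$, $j=0,\ldots,m-1$. It is invariant under $G$. Set
$$a:=\sin\frac\pi m,\qquad b:=\sin\frac\pi{2\ell}.$$
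Adjacent vertices are at distance $2a$, and our hypotheses give
\begin{equation}\label{eq:ab}
a<b\qquad\text{and}\qquad2a<\kappa<2.
\end{equation}
We first verify two elementary properties of $\vr$, both observed in \cite{cssv}.

\begin{lemma}\label{lem:geometry}
\begin{itemize}
\item[$(a)$] If $U\in H^1(\rn)$ is $G$-invariant, then $(U,U\circ\vr,\ldots,U\circ\vr^{\ell-1})\in\sH$.
\item[$(b)$] $\dist(P,\vr^nP)\geq2b$ for $n=1,\ldots,\ell-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tau^2=-\mathrm{id}$, we have $\vr^n(z,y)=\big((\cos\frac{\pi n}\ell)z+(\sin\frac{\pi n}\ell)\tau z,\,y\big)$. In particular, $\vr^\ell=\vartheta^{m/2}\in G$. Moreover, $\tau$ commutes with the action of $\zm$ on $\cc^2$, so $\vr$ commutes with $G$. This proves $(a)$. For $(b)$, note that
$$\xi_k\cdot\vr^n\xi_j=\big(\cos\tfrac{\pi n}\ell\big)\,\xi_k\cdot\xi_j\leq\cos\tfrac\pi\ell,$$
so that $|\xi_k-\vr^n\xi_j|^2\geq2-2\cos\frac\pi\ell=4b^2$.
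\end{proof}

\begin{proposition}\label{prop:test}
There is $\bU\in\sH$, independent of $\beta$, such that $U_iU_j=0$ for $i\neq j$ and
\begin{equation}\label{eq:test}
0<\|U_1\|_V^2<|U_1|_{2p}^{2p}\leq m|\omega|_{2p}^{2p}.
\end{equation}
Consequently, $\sup_{\beta<0}c_V^G<\ell m\cinf$.
\end{proposition}

\begin{proof}
For large $R$, let $\chi(x):=\min\{1,(bR-|x|)^+\}$ and $\phi:=\chi\omega$. Define
$$U(x):=\phi(x-R\xi_j),\qquad\text{where $R\xi_j$ is a point of $RP$ nearest to $x$.}$$
As $\phi$ is radial and Lipschitz, $U(x)$ is a Lipschitz function of $\dist(x,RP)$, and it is nonzero exactly when $\dist(x,RP)<bR$. Thus $U$ belongs to $H^1(\rn)$ and is $G$-invariant. By Lemma \ref{lem:geometry}, $\bU:=(U,U\circ\vr,\ldots,U\circ\vr^{\ell-1})$ lies in $\sH$, and $U_iU_j=0$ for $i\neq j$.

Let
$$D:=\{x\in\rn:|x|<|x-R(\xi_j-\xi_0)|\ \text{ for }j=1,\ldots,m-1\},$$
so that $R\xi_0+D$ is the Voronoi cell of $R\xi_0$. Since $|\xi_j-\xi_0|\geq|\xi_1-\xi_0|=2a$ for $j\neq0$,
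\begin{equation}\label{eq:cell}
B_{aR}(0)\subset D\subset\{x:x\cdot\nu<aR\},\qquad\nu:=\frac{\xi_1-\xi_0}{2a}.
\end{equation}
The $m$ cells $\vartheta^j(R\xi_0+D)$ are disjoint and cover $\rn$ up to a null set, and $U(R\xi_0+\cdot\,)=\phi$ in $D$. Hence $|U|_{2p}^{2p}=m\int_D\phi^{2p}\leq m|\omega|_{2p}^{2p}$. In the same way, with $E:=|\nabla\phi|^2+V_\infty\phi^2-\phi^{2p}$,
\begin{equation}\label{eq:identity}
\frac1m\Big(\|U\|_V^2-|U|_{2p}^{2p}\Big)=\irn E+\int_D\big(V(x+R\xi_0)-V_\infty\big)\phi^2-\int_{\rn\smallsetminus D}E.
\end{equation}
We estimate the three terms as $R\to\infty$, using \eqref{eq:decay}.

\emph{The cut-off.} Test the equation for $\omega$ with $\chi^2\omega$, and use $|\nabla\phi|^2=\nabla\omega\cdot\nabla(\chi^2\omega)+|\nabla\chi|^2\omega^2$. This gives
\begin{equation}\label{eq:cutoff}
\irn E=\irn\Big(|\nabla\chi|^2\omega^2+(\chi^2-\chi^{2p})\omega^{2p}\Big)\leq\int_{bR-1<|x|<bR}(\omega^2+\omega^{2p})=\e^{-2b\mu R+o(R)}.
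\end{equation}

\emph{The potential.} By $(V_3^m)$ and the inequality $|x+R\xi_0|\geq R-|x|$,
\begin{equation}\label{eq:potential}
\int_D\big(V(x+R\xi_0)-V_\infty\big)\phi^2\leq\overline C\e^{-\kappa\mu R}\irn\e^{\kappa\mu|x|}\omega^2.
\end{equation}
The last integral is finite because $\kappa<2$.

\emph{The discarded tail.} For large $R$ we have $\phi^{2p-2}\leq\omega^{2p-2}\leq\frac12V_\infty$ outside $B_{aR}(0)$. So, by \eqref{eq:cell}, $E\geq\frac12V_\infty\phi^2$ outside $D$. Also by \eqref{eq:cell}, the unit ball $B$ centered at $(aR+1)\nu$ does not meet $D$. Since $a<b$, we have $\phi=\omega$ on $B$ for large $R$. Therefore
\begin{equation}\label{eq:tail}
\int_{\rn\smallsetminus D}E\geq\frac{V_\infty}2\int_B\omega^2=\e^{-2a\mu R+o(R)}.
\end{equation}

By \eqref{eq:ab}, the lower bound \eqref{eq:tail} dominates the upper bounds \eqref{eq:cutoff} and \eqref{eq:potential}. So \eqref{eq:identity} is negative for large $R$. Fixing such an $R$, we obtain \eqref{eq:test}.

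Finally, for every $\beta$ we have $\cF(\bU)=\ell|U|_{2p}^{2p}>\|\bU\|_V^2$. Thus $t\bU\in\cN$ for some $t\in(0,1)$ independent of $\beta$, and
$$c_V^G\leq\frac{p-1}{2p}\,\ell\,t^2\|U\|_V^2\leq t^2\ell m\,\frac{p-1}{2p}|\omega|_{2p}^{2p}=t^2\ell m\cinf.$$
This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:test} and \ref{prop:compact}, the level $c_V^G$ is smaller than $\ell m\cinf$ and is attained at a solution $\bu\in\cN$ of \eqref{eq:system}. By \eqref{eq:energy}, $\frac{p-1}{2p}\|u_i\|_V^2=\frac1\ell c_V^G<m\cinf$ for every $i$.
\end{proof}

\end{document}
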